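\documentclass[11pt]{article}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\si}{\sigma}
\newcommand{\la}{\lambda}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\com}[1]{\quad\textrm{#1}\quad}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Stability of breakdown near implosions of the compressible
  Euler equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  The smooth self-similar implosions of a polytropic gas are unstable.
  We prove that a small perturbation nevertheless cannot remove the
  singularity.  Every solution of the full compressible Euler
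  equations whose data are close in $H^s$, $s>d/2+1$, to those of the
  implosion breaks down at nearly the same time.  No symmetry is
  required, and vorticity and variable entropy are allowed.  In two
  dimensions the result covers the whole range of similarity exponents
  for which smooth implosions are known.  In three dimensions it covers
  an explicit interval, which contains all but finitely many members of
  each sequence of profiles of Merle, Rapha\"el, Rodnianski and Szeftel.
\end{abstract}

2020\textit{\ Mathematical Subject Classification:} 35Q31, 35B44, 35L67, 76N15.

\section{Introduction}

Classical solutions of the compressible Euler equations generally have
a finite lifespan.  In one space dimension the cause is the steepening
of compressive waves, as was shown by Lax~\cite{Lax} and
John~\cite{John}, and for large data with variable entropy by Chen,
Young and Zhang~\cite{CYZ} and Chen, Pan and Zhu~\cite{CPZ}.  The
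paper~\cite{CYZ} also treats spherically symmetric flow.  There a ball
around the center is removed, and the density and velocity are assumed
to stay bounded.

At the center such bounds can fail.  Guderley~\cite{Gud} found this for
a converging shock.  Merle, Rapha\"el, Rodnianski and
Szeftel~\cite{MRRS1,MRRS2} proved that it also happens for $C^\infty$
solutions in dimensions $d=2,3$.  Their \emph{implosions} concentrate
on the scale $|x|\sim(T-t)^{1/\la}$, where $\la$ runs through a
sequence increasing to a critical value $\la_*$.  Further profiles were
found in~\cite{BCG,SWWZ}, and non-radial solutions which converge to
such profiles were constructed in~\cite{CGSS}.

All of these solutions lie on sets of data of finite codimension.  The
computations of Biasi~\cite{Biasi} indicate that they are unstable.
Cicortas, Rodnianski and Sandine~\cite{CRS} recently proved this, by
constructing particular small radial perturbations which form a shock
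before time $T$.  That leaves open the fate of a general perturbation.
It might produce another singularity, or it might spoil the focusing and
let the gas rebound smoothly.  The multidimensional theory of shock
formation~\cite{CM,LS,BSV,KWYY} does not decide between these, since it
follows a solution of bounded amplitude up to its singularity, while a
perturbed implosion may have arbitrarily large amplitude and has no
known description near the center.

We are concerned with this question, and we show that a smooth rebound
is impossible.  Every solution whose data are close enough to those of
the implosion breaks down before time $T+\eps$, so that the lifespan is
continuous at the imploding data (Theorem~\ref{Thm_main}).  The
perturbation is measured in $H^s$ with any $s>d/2+1$, and is otherwise
arbitrary.  Near an exact profile, a perturbation of size $\delta$
breaks down within a power of $\delta$ of the original singular point
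(Corollary~\ref{Cor_rate}).  Closeness on one annulus outside the
backward sound cone already forces breakdown, whatever the data are
elsewhere (Theorem~\ref{Thm_annulus}).  These results hold for every
adiabatic exponent $\gamma>1$, provided that
\beq
  1<\la\le\la_*\quad(d=2),\qquad
  1+\frac{2(\gamma^2-1)}{(3\gamma+1)(\gamma+2)}\le\la\le\la_*\quad(d=3).
\label{range}
\eeq
As far as we know, they are the first results on singularity formation
which apply to a full neighborhood of a smooth isentropic implosion.

The proof makes no estimate at the center near time $T$.  Outside the
sound cone the implosion continues smoothly past time $T$, until its
outgoing characteristics form an envelope, or \emph{limiting
line}~\cite{CF}.  A perturbed solution which stayed smooth would be
close to this continuation all the way up to the envelope.  We derive an
inequality, satisfied by every classical solution, which involves only
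the values on the outer side of the envelope and which the continuation
violates.  This inequality is a local version of the averaging argument
of Sideris~\cite{Sid}.  His constant background is replaced by a state
which varies along a curve, and a weight removes his sign condition on
the entropy.

That a collapsing flow usually has to be continued by a reflected shock
is a classical observation of Guderley.  It has been proved for
converging shocks in~\cite{JLS}, and for a family of non-isentropic
implosions in~\cite{CCSV}; see~\cite{JT} for isentropic flows.  We need
only the existence of the limiting line, which we verify directly in
the range \eqref{range}.  Jenssen~\cite{Jen} has constructed
three-dimensional flows which blow up at the center and remain
continuous afterwards, and our method says nothing about such flows.
We do not treat the smaller exponents in three dimensions, nor the
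non-isentropic profiles of~\cite{CCSV}, and we do not determine the type
of the perturbed singularity.

In Section~2 we show that a limit of classical solutions cannot contain
a limiting line.  In Section~3 we continue self-similar flows past the
time of collapse and find their limiting lines.  Section~4 combines
these to prove the singularity formation results.

\section{Compressible Euler equations}

\subsection{Equations and scaling}

For $x\in\RR^d$, $d=2$ or $3$, the density $\rho$, velocity $u$ and
entropy $S$ of a smooth polytropic flow satisfy
\beq
  \rho_t+\dv(\rho u)=0,\qquad
  \rho\,(u_t+u\cdot\nabla u)+\nabla p=0,\qquad
  S_t+u\cdot\nabla S=0.
\label{euler}
\eeq
We normalize the pressure and sound speed by
\[
  p=\frac1\gamma\,\rho^\gamma e^S,\qquad c^2=\rho^{\gamma-1}e^S,
  \com{and set} \ell:=\frac2{\gamma-1}.
\]
A \emph{classical solution} is a $C^1$ solution $U=(\rho,u,S)$ with
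$\rho>0$.  A flow is \emph{isentropic} if $S=0$, in which case
$\rho=c^\ell$.  We write $r=|x|$, $B_R=\{r\le R\}$, and
\[
  a:=u\cdot x/r,\qquad u_\perp:=u-a\,x/r.
\]
For given $\la>1$, the equations are invariant under $U\mapsto U_\tau$,
$\tau>0$, where
\beq
  U_\tau(t,x):=\big(\tau^{\ell(1-1/\la)}\rho,\ \tau^{1-1/\la}u,\ S\big)
  (\tau t,\tau^{1/\la}x).
\label{scaling}
\eeq
This scaling does not change the range of $S$.  We fix $s>d/2+1$, and
give a subset of $\RR^d$ the $H^s$ norm defined by restriction.

\subsection{Perturbations of smooth solutions}

Consider a set
\[
  L=\{t_1\le t\le t_2,\ g(t)\le r\le G(t)\},
\]
where $g<G$ are $C^1$ and either $g\equiv0$ or $g>0$, and denote its time
slices by $L_t$.  Let $V$ be a $C^\infty$ solution of \eqref{euler} near
$L$, with positive density.  We call $L$ a \emph{lens} for $V$ if
$G'<a-c$ on its outer boundary and, when $g>0$, $g'>a+c$ on its inner
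boundary.  The following fact is standard.

\begin{lemma}
\label{Lem_lens}
Let $L$ be a lens for $V$.  There is $C>0$ such that, for all small
$\delta$, any data within $\delta$ of $V(t_1)$ in $H^s(L_{t_1})$ give
a unique classical solution $W$ on $L$, and
\[
  \|W(t)-V(t)\|_{H^s(L_t)}+\|W-V\|_{L^\infty(L)}\le C\delta,
  \qquad t_1\le t\le t_2.
\]
\end{lemma}

\begin{proof}
Write \eqref{euler} as a symmetrizable hyperbolic system
$U_t+A_j(U)\partial_jU=0$.  Cut $V$ off to a constant state outside a
neighborhood of $L$.  The resulting function $\tilde V$ solves the same
system with a smooth, compactly supported forcing term which vanishes on
$L$.  Extend the perturbation of the data to $\RR^d$ with norm at most
$2\delta$, and let $W$ solve the forced system with the perturbed
data~\cite{Kato,Majda}.  Then $Z=W-\tilde V$ satisfies
\[
  Z_t+A_j(W)\,\partial_jZ=\big(A_j(\tilde V)-A_j(W)\big)\,\partial_j\tilde V.
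\]
Since $\tilde V$ is smooth, the $H^s$ energy estimate gives
$\|Z(t)\|_{H^s}\le C\delta$ for as long as this norm is small, and hence
on all of $[t_1,t_2]$.

For small $\delta$ the strict inequalities defining a lens hold for $W$
as well.  If $W^*$ is another classical solution on $L$ with the same
data, then $(\partial_t+A_j(W)\partial_j)(W^*-W)=O(|W^*-W|)$.  The
lateral boundary terms in the $L^2$ estimate have the favorable sign, so
$W^*=W$.
\end{proof}

\subsection{A one-sided balance law}

Let $\bar u(t)$ and $\bar c(t)>0$ be arbitrary smooth scalar functions,
and set
\[
  \bar\rho=\bar c^{\,\ell},\qquad \bar p=\bar\rho^{\,\gamma}/\gamma,\qquad
  \nu=\bar u+\bar c.
\]
We compare a general flow with this reference state by means of
\[
  f:=\exp\Big(\frac S{2\gamma}-S^2\Big),\qquad v:=a-\nu+2\,\bar c\,f,
\]
and the three quantities
\begin{align}
  D&:=\rho\,v-\bar\rho\,\bar c,\nonumber\\
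  F&:=\rho\,v\,(a-\nu)+p-\bar p+\bar\rho\,\bar c^{\,2},\label{DFE}\\
  E&:=\rho\,(2\,\bar c\,'f-\nu')-(\bar\rho\,\bar c)'-\frac{d-1}r\,\rho\,v\,a.
  \nonumber
\end{align}
The average over the sphere of radius $r$ is denoted by $\av{\cdot}$.

\begin{lemma}
\label{Lem_bal}
Every classical solution of \eqref{euler} satisfies, for $r>0$,
\beq
  \partial_t\av{D}+\partial_r\av{F+\nu D}\ge\av{E}.
\label{bal}
\eeq
Moreover $F\ge0$, with equality only if $(\rho,a,S)=(\bar\rho,\bar u,0)$.
At this state $D=0$ and
\beq
  E=-\bar\rho\,\Big((\bar u+\ell\,\bar c)'+\frac{d-1}r\,\bar c\,\bar u\Big).
\label{Eref}
\eeq
\end{lemma}

\begin{proof}
Since $f$ is constant on particle paths,
\[
  (\rho v)_t+\dv(\rho v u)=\rho\,(v_t+u\cdot\nabla v)
  =-p_r+\frac{\rho\,|u_\perp|^2}r+\rho\,(2\,\bar c\,'f-\nu').
\]
We average this, using
$\av{\dv(\rho vu)}=\partial_r\av{\rho va}+\frac{d-1}r\av{\rho va}$.  The
function $\rho va+p$ differs from $F+\nu D$ by a function of $t$, so
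discarding the nonnegative term $\rho|u_\perp|^2/r$ gives \eqref{bal}.

Now put $q=\sqrt\rho\,(a-\nu+\bar cf)$ and $\vartheta=\rho\,e^{S/\gamma}$.
Then $\rho v(a-\nu)=q^2-\bar c^{\,2}\rho f^2$, and so
\beq
  F=q^2+\Big[\frac{\vartheta^\gamma-\bar\rho^{\,\gamma}}\gamma
     -\bar\rho^{\,\gamma-1}(\vartheta-\bar\rho)\Big]
     +\bar c^{\,2}\,\vartheta\,\big(1-e^{-2S^2}\big).
\label{Fpos}
\eeq
All three terms are nonnegative, the second by convexity, and they vanish
together only at the reference state.  There $f=1$ and $v=\bar c$, and
\eqref{Eref} follows from $\bar\rho\,'\bar c=\ell\,\bar\rho\,\bar c\,'$.
\end{proof}

\subsection{Limiting lines}

Let $V$ be a radial isentropic state with positive density, defined and
continuous for $r\ge e(t)>0$ near a point $(t_0,e(t_0))$.  Suppose that
its radial velocity and sound speed have smooth traces $u_e(t)$ and
$c_e(t)$ on the curve $r=e(t)$, and that the curve is sonic,
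\[
  e'=u_e+c_e.
\]
Define
\beq
  b(t):=(u_e+\ell\,c_e)'+\frac{d-1}e\,c_e\,u_e.
\label{bdef}
\eeq
If $V$ solves \eqref{euler} and is $C^1$ up to the curve, then $b=0$ is
the characteristic equation for the outgoing Riemann invariant.  When
$b<0$ we call the curve a \emph{limiting line}.

\begin{theorem}
\label{Thm_limit}
Let $U^n$ be classical solutions of \eqref{euler} in a fixed neighborhood
of the sphere $\{t=t_0,\ r=e(t_0)\}$, with $|S^n|\le M$.  If $U^n\to V$
locally uniformly in the part of this neighborhood where $r>e(t)$, then
$b(t_0)\ge0$.
\end{theorem}

The solutions $U^n$ need not be symmetric.  On the inner side of the
curve we assume no bound on their density, velocity or derivatives.

\begin{proof}
Take $t_0=0$, and suppose that $b:=b(0)<0$.  In Lemma~\ref{Lem_bal} we
choose
\[
  \bar u=u_e-\frac{b\,t}2,\qquad \bar c=c_e-\frac{b\,t}{2\ell},
  \com{so that} \nu=e'-\kappa\,b\,t,\quad \kappa:=\frac{\gamma+1}4.
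\]
With this choice the right side of \eqref{Eref} vanishes at $(0,e(0))$.

{\bf 1.}  We claim that for each $\eps>0$ there are $C_\eps$ and a
neighborhood of $(0,e(0))$ in which
\beq
  |E|\le\eps+C_\eps\,F
\label{absorb}
\eeq
for all states with $|S|\le M$.  Indeed,
\[
  \rho\,v\,a=\big(q+\sqrt\rho\,\bar cf\big)\,
             \big(q+\sqrt\rho\,(\nu-\bar cf)\big),
\]
so $E$ and $F$ are continuous functions of $(t,r,\rho,q,S)$ for
$\rho\ge0$.  By \eqref{Fpos},
\[
  |E|\le C\,(1+\rho+q^2)\le C'(1+F).
\]
For $(t,r)$ near $(0,e(0))$, we have $|E|\le\eps$ when $(\rho,q,S)$ is in
a small neighborhood of $(\bar\rho(0),0,0)$.  Outside that neighborhood,
$F$ has a positive lower bound, again by \eqref{Fpos}.  This proves
\eqref{absorb}.

{\bf 2.}  For small $h>0$, let
\[
  \psi_0(t)=\tfrac12\,\kappa\,|b|\,(h^2-t^2),\qquad \Gamma=e-\psi_0.
\]
Then $\Gamma'=\nu$, and the curves $\Gamma$ and $e$ meet at $t=\pm h$.
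For small $\eta>0$ we work in the region
\[
  |t|<h,\qquad \Gamma(t)+\eta<r<e(t)+\eta,
\]
with the weight $\psi=r-\Gamma(t)-\eta$, which satisfies
$0<\psi<\psi_0$.  Take $h$ so small that $C_\eps\psi_0\le1$.  By
\eqref{bal} and \eqref{absorb}, each $U^n$ satisfies
\[
  \partial_t\big(\psi\av{D}\big)+\partial_r\big(\psi\av{F+\nu D}\big)
  \ge\av{F}+\psi\av{E}\ge-\eps\,\psi.
\]
We integrate with respect to $dr\,dt$.  The weight vanishes on the inner
boundary, so
\[
  \int_{-h}^h\psi_0\,\av{F+(\nu-e')D}\big(t,e(t)+\eta\big)\;dt
  \ge-\frac\eps2\int_{-h}^h\psi_0^2\;dt.
\]
This involves only values on the outer side of the curve.  Letting
$n\to\infty$ and then $\eta\to0$, we get
\beq
  \int_{-h}^h\psi_0\,\big(F-\kappa\,b\,t\,D\big)\;dt
  \ge-\frac2{15}\,\eps\,\kappa^2\,b^2\,h^5,
\label{cap}
\eeq
where $F$ and $D$ are now evaluated on the trace of $V$.

{\bf 3.}  On the trace we have $S=0$, $f=1$, $a-\bar u=bt/2$ and
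\[
  \rho-\bar\rho=\frac{\bar\rho\,b\,t}{2\,\bar c}+O(t^2).
\]
Writing $\rho_0=\bar\rho(0)$, we find from \eqref{DFE} and \eqref{Fpos}
that
\[
  D=\rho_0\,b\,t+O(t^2),\qquad
  F=\Big(\frac14+\frac{\gamma-1}8\Big)\rho_0\,b^2t^2+O(t^3).
\]
Thus $F-\kappa btD=-\frac12\kappa\rho_0b^2t^2+O(t^3)$, and the left side
of \eqref{cap} equals
\[
  -\frac1{15}\,\kappa^2\rho_0\,|b|^3\,h^5+O(h^6).
\]
Letting $h\to0$ gives $\rho_0|b|\le2\eps$.  Since $\eps$ is arbitrary,
this contradicts $b<0$.
\end{proof}

\section{Self-similar flow}

\subsection{Coordinates}

In this section the flow is radial and isentropic, and $u$ denotes its
radial velocity.  The equations become
\[
  \big(\partial_t+(u\pm c)\,\partial_r\big)(u\pm\ell\,c)
  =\mp\frac{d-1}r\,c\,u.
\]
A solution invariant under \eqref{scaling} has the form
\beq
  u=r^{1-\la}\,\hat u(z),\qquad c=r^{1-\la}\,\hat c(z),\qquad z=t/r^\la,
\label{ansatz}
\eeq
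where
\beq
  \big(1-\la z(\hat u\pm\hat c)\big)\,\frac{d}{dz}(\hat u\pm\ell\,\hat c)
  =(\la-1)(\hat u\pm\hat c)(\hat u\pm\ell\,\hat c)\mp(d-1)\,\hat c\,\hat u.
\label{ode}
\eeq
This system is regular at $z=0$, and is invariant under the time reversal
$(z,\hat u,\hat c)\mapsto(-z,-\hat u,\hat c)$.

For $z>0$ we use Guderley's variables, in the notation of~\cite{MRRS1}:
\[
  w=\la z\,\hat u,\qquad \si=\la z\,\hat c,\qquad \zeta=\la^{-1}\log z.
\]
With a prime denoting $d/d\zeta$, system \eqref{ode} becomes
$w'=\Delta_1/\Delta$, $\si'=\Delta_2/\Delta$, where
\begin{align}
  \Delta&=(1-w)^2-\si^2,\nonumber\\
  \Delta_1&=w(1-w)(\la-w)-\big(d\,w-\ell(\la-1)\big)\,\si^2,\label{Deltas}\\
  \Delta_2&=\si\,\big(\Delta+H(w)\big),\nonumber
\end{align}
and $H$ is the convex quadratic
\beq
  \ell\,H(w)=(\la-1)\big(w+\ell(1-w)\big)-(d-1)\,w\,(1-w).
\label{Hdef}
\eeq
On the sonic line $w+\si=1$ we have $\Delta_1=\ell\Delta_2=\ell\si H$.

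Substituting $w=\ell y/(1+\ell y)$, the equation $H=0$ becomes
\beq
  \la-1=\varphi(y):=\frac{(d-1)\,y}{(1+y)(1+\ell y)},
\label{phi}
\eeq
and $\varphi$ increases on $[0,\ell^{-1/2}]$.  The critical exponent
of~\cite{MRRS1} is
\[
  \la_*:=1+\varphi(y_*),\qquad y_*:=\min\{\ell^{-1/2},d^{-1/2}\}.
\]
Explicitly, $\la_*=(d+\ell)/(\ell+\sqrt d)$ if $\ell\le d$, and
$\la_*=1+(d-1)/(1+\sqrt\ell)^2$ if $\ell\ge d$.  In all cases
$\la_*<\sqrt d<2$.

We call $\la$ \emph{admissible} if \eqref{range} holds.  For such $\la$,
let $y\in(0,y_*]$ solve \eqref{phi}.  When $d=3$, the lower bound in
\eqref{range} says exactly that $y\ge1/(2\ell+2)$.  Since
$1/(2\ell+2)<y_*$, the admissible range is a nontrivial interval for
every $\gamma>1$.  Set
\[
  \si_0=\frac1{1+\ell y},\qquad w_0=1-\si_0=\ell\,y\,\si_0.
\]
Then $w_0$ is the smaller root of $H$, so that
\beq
  H(w)>0\quad\text{for } w<w_0,\qquad \frac{dH}{dw}(w_0)\le0,
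\label{Hsign}
\eeq
and $\Delta$, $\Delta_1$, $\Delta_2$ all vanish at $P_0=(w_0,\si_0)$.

\subsection{Continuation after collapse}

\begin{theorem}
\label{Thm_cont}
Let $\la$ be admissible and $u_*\le0<c_*$.  There is $z_+\in(0,\infty)$
such that the solution of \eqref{ode} with
$(\hat u,\hat c)(0)=(u_*,c_*)$ is smooth on $[0,z_+)$, with $\si>0$ and
$w+\si<1$ for $0<z<z_+$.  As $z\to z_+$, the point $(w,\si)$ converges to
a point $(w_+,\si_+)$ with
\[
  w_++\si_+=1,\qquad \si_+>0,\qquad H(w_+)>0.
\]
The curve $e(t)=(t/z_+)^{1/\la}$, $t>0$, is a limiting line of the flow
\eqref{ansatz}.
\end{theorem}

The proof uses the parabola $w=K\si^2$ through $P_0$ as a barrier; here
$K=w_0/\si_0^2$.  The direction in which orbits cross it is given by the
next lemma.

\begin{lemma}
\label{Lem_par}
On the parabola $w=K\si^2$, the quantity
$N:=\Delta_1/w-2\Delta_2/\si$ is a quadratic polynomial in $w$.  If $\la$
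is admissible, then
\[
  N(w)<0\quad\text{for }0\le w<w_0,\qquad N(w_0)=0,\qquad
  \frac{dN}{dw}(w_0)>0,
\]
and $K>\ell(\la-1)/\la$.
\end{lemma}

\begin{proof}
By \eqref{Deltas}, with $\si^2=w/K$,
\[
  N=(1-w)(\la-w)-\frac{d\,w}K+\frac{\ell(\la-1)}K
    -2\Big((1-w)^2-\frac wK+H(w)\Big).
\]
The leading coefficient is $-\alpha$ and the constant term is $-\beta$,
where
\[
  \alpha=1+\frac{2(d-1)}\ell,\qquad \beta=\la-\frac{\ell(\la-1)}K.
\]
One root is $w_0$, so the other is $\beta/(\alpha w_0)$.  All of the
assertions therefore follow from $\beta>\alpha w_0^2$.  Using
\eqref{phi}, we have $\beta=1+(d-1)\si_0(y-\si_0)/(1+y)$, and hence
\[
  \frac{1+y}{\si_0^2}\,\big(\beta-\alpha w_0^2\big)
  =2-d+(d+2\ell)\,y+(3-d)\,\ell\,y^2-2(d-1)\,\ell\,y^3.
\]
For $d=2$ the right side is $y\,(2+2\ell+\ell y-2\ell y^2)$, which is
positive since $y<1$.  For $d=3$ it is $(3+2\ell)y-4\ell y^3-1$.  This is
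concave for $y>0$, and its values at $y=1/(2\ell+2)$ and $y=1/\sqrt3$ are
\[
  \frac1{2\ell+2}\Big(1-\frac\ell{(\ell+1)^2}\Big)>0
  \com{and} \frac{3+2\ell/3}{\sqrt3}-1>0.
\]
It is thus positive for every admissible $\la$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm_cont}]
Consider the region
\[
  \mathcal R=\{\si>0,\ w+\si<1,\ w<K\si^2\}.
\]
In $\mathcal R$ we have $w<w_0$, so both $\Delta$ and $H$ are positive.

{\bf 1.}  The orbit lies in $\mathcal R$ for small $z>0$.  This is clear
if $u_*<0$.  If $u_*=0$, then \eqref{ode} gives
$d\hat u/dz=\ell(\la-1)c_*^2$ at $z=0$, so that
$w/\si^2\to\ell(\la-1)/\la<K$.  Let $(0,z_+)$ be the maximal interval on
which the orbit exists and stays in $\mathcal R$.

{\bf 2.}  Put $\mu=\si/(1-w)\in(0,1)$.  From \eqref{Deltas} and
\eqref{Hdef},
\[
  \Delta=(1-\mu^2)(1-w)^2,\qquad
  \frac{\Delta_1}{1-w}=\ell\,\mu^2H+(1-\mu^2)\,w\,(\la-w),
\]
and it follows that
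\[
  (\log\si)'=1+\frac H\Delta,\qquad
  (\log\mu)'=(1+\ell\mu^2)\,\frac H\Delta+\frac{1-(2-\la)\,w}{(1-w)^2}.
\]
Since $1<\la<2$, we have $1-(2-\la)w>0$ for $w\le w_0$.  Therefore
\[
  1\le(\log\si)'\le1+(\log\mu)',\qquad
  (\log\mu)'\ge\frac{H+1-(2-\la)\,w}{(1-w)^2}.
\]
The last expression has a positive lower bound on $w\le w_0$, because
$H$ grows quadratically as $w\to-\infty$.  As $\mu<1$, we conclude that
$z_+<\infty$, and that $\mu$ and $\si$ increase to finite positive
limits.  So $(w,\si)$ converges to a boundary point $(w_+,\si_+)$ of
$\mathcal R$ with $\si_+>0$.

This point cannot lie on the parabola with $0<\si_+<\si_0$, since near
such a point $(\log(w/\si^2))'$ is close to $N/\Delta<0$.  Hence it lies
on the sonic line, and $w_+\le w_0$.

{\bf 3.}  Suppose that the limit is $P_0$.  Set
\[
  X=\si_0-\si>0,\qquad Y=w_0-w>0,\qquad m=Y/X,\qquad m_0=2w_0/\si_0,
\]
and regard the orbit as a graph over $X\downarrow0$.  The condition
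$w<K\si^2$ gives $m>m_0-KX$.  Near $P_0$ we expand
\[
  \Delta_j=a_jX+b_jY+O(X^2+Y^2),\qquad j=1,2,
\]
where, by \eqref{Deltas} and \eqref{Hsign},
\[
  a_1=2w_0(\la-w_0)>0,\quad a_2=2\si_0^2>0,\quad
  b_2=\si_0\Big(2\si_0-\frac{dH}{dw}(w_0)\Big)>0.
\]
Thus
\[
  \frac{dY}{dX}=\frac{a_1+b_1m}{a_2+b_2m}+o(1).
\]
In particular $dY/dX$ is bounded, so $m$ is bounded, and
\beq
  X\,\frac{dm}{dX}=\frac{Q(m)}{a_2+b_2m}+o(1),\qquad
  Q(m):=a_1+b_1m-m\,(a_2+b_2m).
\label{meq}
\eeq
On the parabola, $\Delta_1-(2w/\si)\Delta_2=wN(w)$.  Comparing the terms
of first order in $X$ gives
\[
  Q(m_0)=-w_0\,m_0\,\frac{dN}{dw}(w_0)<0.
\]
Since $Q$ is concave and $Q(0)>0$, it is negative on $[m_1,\infty)$ for
some $m_1<m_0$.  By \eqref{meq}, $X\,dm/dX$ is then bounded above by a
negative constant for small $X$.  This forces $m\to\infty$ as $X\to0$, a
contradiction.  Hence $w_+<w_0$, and $H(w_+)>0$.

{\bf 4.}  The flow \eqref{ansatz} is continuous up to $r=e(t)$, with
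traces
\[
  u_e=\frac{e}{\la t}\,w_+,\qquad c_e=\frac{e}{\la t}\,\si_+.
\]
So $u_e+c_e=e/(\la t)=e'$.  Both traces are multiples of $t^{1/\la-1}$,
and \eqref{bdef} becomes
\[
  b=\frac e{\la^2t^2}\,\big(-(\la-1)(w_++\ell\si_+)+(d-1)\,\si_+w_+\big)
   =-\frac{\ell\,e}{\la^2t^2}\,H(w_+)<0.\qedhere
\]
\end{proof}

\subsection{Implosions}

An \emph{implosion profile} with exponent $\la$ is a radial isentropic
solution $\bar U$ of the form \eqref{ansatz}, which is $C^\infty$ with
positive density on $(-\infty,0)\times\RR^d$, and for which
\[
  (\hat u,\hat c)(z)\to(u_*,c_*)\com{as} z\to0^-,\qquad c_*>0.
\]
By \eqref{ode}, it extends smoothly across $t=0$ for $r>0$.  Its
\emph{sonic cone} is the incoming characteristic $z=z_-$, where $z_-$ is
the largest negative zero of $1-\la z(\hat u-\hat c)$.  The region
$z_-<z<0$ is the outside of this cone.

For $d=2,3$ and $\gamma$ outside an exceptional set, a sequence of
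implosion profiles with exponents $\la_n\uparrow\la_*$ is constructed
in~\cite{MRRS1}.  Such sequences are also known for $d=3$ when
$\gamma=7/5$~\cite{BCG} and when $\gamma=5/3$~\cite{SWWZ}.  All the
$\la_n$ are admissible if $d=2$, and all but finitely many are admissible
if $d=3$.  For example, when $d=3$ and $\gamma=5/3$ the admissible range
is $115/99\le\la\le3-\sqrt3$.

\begin{cor}
\label{Cor_in}
An implosion profile with admissible exponent has $u_*<0$.  Its
continuation to $t>0$ therefore ends at a limiting line.
\end{cor}

\begin{proof}
If $u_*\ge0$, then $(-\hat u(-z),\hat c(-z))$ is a smooth solution of
\eqref{ode} on $[0,\infty)$ to which Theorem~\ref{Thm_cont} applies.  At
$z=z_+$, the left side of \eqref{ode} with the upper sign vanishes, while
the right side equals $\ell H(w_+)/(\la z_+)^2>0$.  This is impossible.
\end{proof}

\section{Singularity formation}

Throughout this section $\la$ is admissible, and $M>0$ is a fixed bound
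for the entropy.  Since the entropy is transported, for solutions in the
whole space with bounded velocity this is a condition on the data alone.

\subsection{Converging data}

For $u_*\le0<c_*$, let $V_*$ be the isentropic state
\[
  u=u_*\,r^{1-\la}\,\frac xr,\qquad c=c_*\,r^{1-\la}.
\]

\begin{theorem}
\label{Thm_power}
For each $T>0$ there is $\delta>0$ with the following property.  Let
$\mathcal A_\delta=\{\delta\le r\le1/\delta\}$.  There is no classical
solution of \eqref{euler} on $[0,T]\times\mathcal A_\delta$ with
\[
  |S|\le M \com{and} \|U(0)-V_*\|_{H^s(\mathcal A_\delta)}<\delta.
\]
\end{theorem}

No boundary conditions are imposed here.  The theorem thus applies both
to flow outside a small ball and to flow in the whole space, with any
data outside the annulus.

\begin{proof}
Suppose that such a solution $U^n$ exists for each $\delta=1/n$.  Let $V$
be the flow of Theorem~\ref{Thm_cont}.  It has data $V_*$, and is smooth
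in a neighborhood of $\{t\ge0,\ r>e(t)\}$.

We first follow a characteristic $dr/dt=u\pm c$ of $V$ backward from a
point $(t_2,r_2)$ with $t_2>0$ and $r_2>e(t_2)$.  Along it,
\[
  \frac{d\log z}{d\log t}=1-(w\pm\si),\qquad
  \frac{d\log r}{d\log t}=\frac{w\pm\si}\la.
\]
The first expression is bounded below by some $k>0$ for
$0\le z\le t_2/r_2^\la$.  Hence $z$ decreases as we go backward, and
$z=O(t^k)$.  The second expression is $O(z)$, so the characteristic
reaches $t=0$ at a positive radius, and stays in $r>e(t)$.

Now take $0<t_2<T$ and $e(t_2)<r_1<r_2$, and solve backward
\[
  g'=u+c+\eta,\quad g(t_2)=r_1,\qquad G'=u-c-\eta,\quad G(t_2)=r_2.
\]
For small $\eta>0$, continuous dependence shows that both curves reach
$t=0$ inside $\{r>e(t)\}$.  They do not meet, since $g'>G'$ at any common
point.  They therefore bound a lens for $V$, which lies in
$[0,T]\times\mathcal A_{1/n}$ for large $n$.  By Lemma~\ref{Lem_lens},
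$U^n\to V$ uniformly on this lens.

Every point with $0<t<T$ and $r>e(t)$ is interior to such a lens, so the
convergence is locally uniform in that region.  For large $n$, the
solutions $U^n$ are classical in a fixed neighborhood of the sphere
$\{t=T/2,\ r=e(T/2)\}$.  Theorem~\ref{Thm_limit} now gives $b(T/2)\ge0$,
which contradicts Theorem~\ref{Thm_cont}.
\end{proof}

\begin{theorem}
\label{Thm_annulus}
Let $\bar U$ be an implosion profile with admissible exponent.  There are
constants $\delta_*,T_*>0$ and a compact annulus $\mathcal A$, which lies
outside the sonic cone at $t=-1$, such that no classical solution on
$[-1,T_*]\times\mathcal A$ satisfies
\[
  |S|\le M \com{and} \|U(-1)-\bar U(-1)\|_{H^s(\mathcal A)}<\delta_*.
\]
\end{theorem}

\begin{proof}
By Corollary~\ref{Cor_in}, Theorem~\ref{Thm_power} applies to
$V_*=\bar U(0)$.  Let $\delta$ be its constant for $T=1$.  The profile is
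smooth near $\{0\}\times\mathcal A_\delta$.  So for small $\tau>0$ there
is a lens for $\bar U$ over $[-\tau,0]$, with straight sides and top
slice $\mathcal A_\delta$, whose base
$\mathcal A'\supset\mathcal A_\delta$ is an annulus outside the sonic
cone.

By Lemma~\ref{Lem_lens}, a classical solution on
$[-\tau,1]\times\mathcal A'$ which is close enough to $\bar U$ in
$H^s(\mathcal A')$ at $t=-\tau$ is within $\delta$ of $V_*$ in
$H^s(\mathcal A_\delta)$ at $t=0$.  No such solution can have $|S|\le M$.
Rescaling by \eqref{scaling} gives the result, with
$\mathcal A=\tau^{-1/\la}\mathcal A'$ and $T_*=1/\tau$.
\end{proof}

\subsection{Perturbed implosions}

Let $U$ be a $C^\infty$ solution of \eqref{euler} on $[0,T)\times\RR^d$
with positive density, such that $|u|+c$ is bounded on
$[0,T']\times\RR^d$ for each $T'<T$.  We say that $U$ \emph{implodes with
profile} $\bar U$ if, along some sequence $\tau\to0$,
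\beq
  \big(U(T+\cdot,\cdot)\big)_\tau(-1)\to\bar U(-1)
  \quad\text{in } H^s_{\rm loc}(\RR^d).
\label{implode}
\eeq
This holds for a time translate of the profile itself.  By interpolation
it also holds whenever the rescaled solution converges pointwise and
stays bounded in a higher local Sobolev norm, which is the kind of
control obtained in~\cite{MRRS2,BCG,CGSS}.  We do not require $U$ to be
radial.  We can now state our main theorem.

\begin{theorem}
\label{Thm_main}
Suppose that $U$ implodes at time $T$ with a profile whose exponent is
admissible.  For each $\eps>0$ there are $R,\delta>0$ such that no
classical solution $W$ of \eqref{euler} on $[0,T+\eps]\times B_R$, with
entropy bounded by $M$, satisfies
\[
  \|W(0)-U(0)\|_{H^s(B_R)}<\delta.
\]
If in addition $U\in C([0,T);U_\infty+H^s(\RR^d))$ for a constant state
$U_\infty$ with positive density, then the lifespan, as a function on
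$U_\infty+H^s(\RR^d)$, is continuous at $U(0)$.
\end{theorem}

In particular, $U(0)$ is an interior point of the set of data which break
down in finite time, although the implosion itself may be unstable.

\begin{proof}
Let $\mathcal A$, $\delta_*$ and $T_*$ be given by
Theorem~\ref{Thm_annulus}.  By \eqref{implode}, we can fix $0<\tau<T$
such that $T_*\tau<\eps$ and
\[
  \big\|\big(U(T+\cdot,\cdot)\big)_\tau(-1)-\bar U(-1)\big\|_{H^s(\mathcal A)}
  <\delta_*/2.
\]
Choose $R_1$ with $\tau^{1/\la}\mathcal A\subset B_{R_1}$, and choose
$\Lambda$ larger than the supremum of $|u|+c$ on
$[0,T-\tau]\times\RR^d$.  Then
\[
  \{0\le t\le T-\tau,\ \ r\le R_1+\Lambda\,(T-\tau-t)\}
\]
is a lens for $U$.  Let $B_R$ be its base.  If $W$ is as in the statement
and $\delta$ is small, then Lemma~\ref{Lem_lens} shows that
$(W(T+\cdot,\cdot))_\tau$ is within $\delta_*$ of $\bar U$ in
$H^s(\mathcal A)$ at $t=-1$.  This function is a classical solution on
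$[-1,T_*]\times\mathcal A$ with entropy bounded by $M$, contrary to
Theorem~\ref{Thm_annulus}.

Solutions in $C([0,T'];U_\infty+H^s)$ are classical, and their entropy is
bounded by its initial supremum.  Taking $M>\sup|S(0)|$, we conclude that
all data near $U(0)$ have lifespan at most $T+\eps$.  They have lifespan
at least $T-\eps$ by continuous dependence on the data~\cite{Kato}.
\end{proof}

Near an exact profile, the scaling also gives a rate and locates the
breakdown in space.

\begin{cor}
\label{Cor_rate}
Let $\bar U$ be an implosion profile with admissible exponent.  There are
$R,T_*,C,\theta>0$ such that, for each small $\delta>0$, the following
holds with some $\tau\le C\delta^\theta$.  Any data at $t=-1$ within
$\delta$ of $\bar U(-1)$ in $H^s(B_R)$ give a unique classical solution in
\[
  \{-1\le t\le-\tau,\ \ r\le R\,|t|^{1/\la}\}.
\]
This solution has no classical continuation with $|S|\le M$ to
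\[
  \{-\tau\le t\le T_*\tau,\ \ r\le R\,\tau^{1/\la}\}.
\]
\end{cor}

\begin{proof}
Take $\mathcal A$, $\delta_*$ and $T_*$ from Theorem~\ref{Thm_annulus},
and $R$ so large that $\mathcal A\subset B_R$.  The surface
$r=R|t|^{1/\la}$ then lies outside the sonic cone, so
$1-\la z(\hat u-\hat c)>0$ on it.  This says precisely that
\[
  \{-1\le t\le-1/2,\ \ r\le R\,|t|^{1/\la}\}
\]
is a lens for $\bar U$.  Let $W$ denote the perturbed solution, and put
\[
  \delta_k=\|W_{2^{-k}}(-1)-\bar U(-1)\|_{H^s(B_R)}.
\]
By Lemma~\ref{Lem_lens} and \eqref{scaling}, there are
$0<\delta'<\delta_*$ and $\Lambda\ge2$ such that, if
$\delta_k\le\delta'$, then $W$ continues to $t=-2^{-k-1}$ and
$\delta_{k+1}\le\Lambda\delta_k$.  Let $k$ be the largest integer with
$\Lambda^k\delta\le\delta'$, and set $\tau=2^{-k}$.  Then
$\tau\le C\delta^\theta$ with $\theta=\log2/\log\Lambda$.  The solution
exists up to $t=-\tau$, and $\delta_k<\delta_*$.  Applying
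Theorem~\ref{Thm_annulus} to $W_\tau$ completes the proof.
\end{proof}

The restriction \eqref{range} was needed only to find the limiting line.
The results of this section on implosions hold for any profile, with any
$\la>1$, whose continuation satisfies the conclusion of
Theorem~\ref{Thm_cont}.

\end{document}
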